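# Removable singularities of CR functions at the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M\subset\mathbb C^n$ be a minimal generic submanifold of dimension $m$ and arbitrary codimension. Closed sets of zero $\mathcal H^{m-2}$-measure are known to be removable for CR functions on $M$. We prove removability for two classes of sets of positive measure: purely unrectifiable sets of $\sigma$-finite $\mathcal H^{m-2}$-measure, and sets of locally finite $\mathcal H^{m-2}$-measure whose rectifiable part has generic tangent planes almost everywhere. We also remove the transversality hypothesis from Merker's theorem on $C^1$ submanifolds of codimension two.

## 1. Results

Let $M\subset\mathbb C^n$ be an embedded generic submanifold of class $C^{2,\alpha}$, $0<\alpha<1$, with CR dimension $p\ge1$, codimension $q\ge1$ and dimension $m=2p+q$. Write $\mu=\mathcal H^{m-2}$.

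Locally $M$ is a graph $y=h(u)$, where $(w,z)\in\mathbb C^p\times\mathbb C^q$, $z=x+iy$ and $u=(w,x)\in\mathbb R^m$. Put $\varrho=y-h(u)$. A *wedge* is a set
$$W(V,\Gamma,\delta)=\{u\in V,\ \varrho\in\Gamma,\ |\varrho|<\delta\},$$
where $V$ is a ball and $\Gamma\subset\mathbb R^q$ is a nonempty open convex cone, possibly $\mathbb R^q$. Up to shrinking, this is the usual coordinate-independent notion.

Let $E\subset M$ be closed, of $\sigma$-finite $\mu$-measure. Let $\mathcal F$ be any family of continuous CR functions on $M\setminus E$, by default all of them. No growth condition is imposed. An *extension wedge* is a wedge to which every $f\in\mathcal F$ extends holomorphically, continuously up to $V\setminus E$.

A point of $M$ is *removable* if it lies in the edge $V$ of an extension wedge. Let $E_*$ be the closed set of nonremovable points. We call $E$ *removable* if $E_*=\emptyset$. This is the notion used in Theorems 1 and 2 of [M2].

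We assume throughout:

* **(W)** Every point of $M\setminus E$ is removable.
* **(O)** $E$ contains no CR orbit of $M$.

Both conditions hold if $M$ is minimal at every point, by Tumanov's theorem [T1]. They also hold if $M$ and $M\setminus E$ are globally minimal, by the theorem of Merker [M1] and Jöricke [J1].

### Previous results

A real subspace of $\mathbb C^n$ is *generic* if it lies in no complex hyperplane.

* Merker [M2] treated everywhere minimal $M$ and $C^1$ submanifolds $N$ with $T_zN\not\supset T^c_zM$ at every point. He proved that $N$ is removable if it has codimension at least three, or if it is connected, has codimension two and is generic somewhere.
* Merker and Porten [MP1, Theorem 4] treated connected $C^2$ submanifolds $N$ of codimension two, with $M$ and $M\setminus N$ globally minimal. Proper closed subsets of $N$ are removable, and so is $N$ if it is generic somewhere.
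* The best result I know for general closed sets is [MP2, Theorem 1.1]: $E$ is removable if $\mu(E)=0$ and both $M$ and $M\setminus E$ are globally minimal. This was proved earlier for hypersurfaces by Chirka and Stout [CS], and under a Levi form condition by Dinh and Sarkis [DS].

There are also results for subsets of smooth generic hypersurfaces of $M$; see [J2] and the survey [MP3]. In strictly pseudoconvex boundaries, nonsmooth sets can be studied through polynomial hulls (compare [DL]), and I claim no novelty in that special case.

### New results

A set is *purely unrectifiable* if it meets every $(m-2)$-dimensional $C^1$ submanifold $N\subset M$ in a $\mu$-null set. We say that $E$ has a *nongeneric piece* if, for some such $N$,
$$\mu\{e\in E\cap N:\ T_eN\text{ is not generic}\}>0 .$$

**Theorem A.** *Under (W) and (O), the closed set $E$ is removable in each of the following cases.*

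*(a) $E$ has $\sigma$-finite $\mu$-measure and is purely unrectifiable.*

*(b) $E$ has locally finite $\mu$-measure and has no nongeneric piece.*

*In both cases it suffices to impose the second condition on $E_*$ instead of $E$.*

**Theorem B.** *Under (W) and (O), suppose that $E$ lies in a connected $C^1$ submanifold $N\subset M$ of codimension two. Then $E$ is removable, unless $E=N$ and $N$ is nowhere generic.*

For continuous CR functions, these theorems contain the three results listed above. Theorem A applies to sets of positive critical measure that need not lie in any $C^1$ submanifold of positive codimension. Here are two examples.

* Part (a) covers every bi-Lipschitz image of the product of $m$ linear Cantor sets of ratio $2^{-m/(m-2)}$. This product has positive finite $\mu$-measure. It is purely unrectifiable because its projections to the coordinate $(m-2)$-planes are null.
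* Part (b) covers closed Lipschitz submanifolds of codimension two whose tangent planes are generic almost everywhere.

The tangent condition cannot be dropped. If a smooth complex hypersurface $\{g=0\}$ meets $M$ transversally, then $1/g$ shows that the intersection is not removable. I do not claim a characterization of removable sets, and I do not treat the $\mathcal W$- and $L^1$-variants of [MP1, MP2].

**Method.** Earlier proofs deform an analytic disc to a point while its boundary avoids $E$. When $\mu(E)>0$, the discs that meet $E$ can separate the space of discs. We show that a separating wall must come from a rectifiable part of $E$. Where that part is generic, we cross the wall by growing a small bubble on the disc and pinching it off.

Normal deformations of discs are due to Tumanov [T2]. Pushing discs into wedges, isotopies and touching points are used in [CS, M2, MP1, MP2], and transversality among discs through a given point is used in [DS]. Bubbling is familiar from Gromov's theory of holomorphic curves.

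## 2. Tools and normalization

We use the following standard results.

**Boundary uniqueness.** A holomorphic function in a wedge that tends to zero on an open part of the edge vanishes identically.

**Edge of the wedge** ([Ay]; see also [T2, MP3]). Given two wedges at a point, with cones containing $y_1$ and $y_2$, there is a wedge at that point, with cone containing $y_1+y_2$, having the following property. Every continuous function on the edge that extends holomorphically to the first two wedges extends to the third. All extensions are continuous up to the edge.

**Bony's theorem** [Bo]. An *exterior normal* to a closed set $F\subset\mathbb R^m$ at $e\in F$ is a covector $\mathbf n\ne0$ with $\mathbf n\cdot(u-e)\le C|u-e|^2$ for $u\in F$ near $e$. If all exterior normals annihilate a locally Lipschitz vector field, then its local flow preserves $F$.

Facts from geometric measure theory are stated where they are used.

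Call a covector *characteristic* if it annihilates $T^cM$. In Sections 2–7 we work near a point where $E_*$ has a noncharacteristic exterior normal. Choose complex affine coordinates centered there so that $h(0)=0$, $dh(0)=0$ and the normal is $\operatorname{Re}w_1$. After a dilation and a cutoff, $M$ is locally the graph of $h$ over $D=\{|u|<100\}$, and
$$\|h\|_{C^{2,\alpha}(\mathbb R^m)}<\kappa,\qquad E_*\cap D\subset\{\operatorname{Re}w_1\le\kappa|u|^2\}.\tag{1}$$
Here $\kappa$ is small, depending only on $n$ and $\alpha$. We identify subsets of $M$ with their projections to $D$.

### Bishop discs

Let $\Delta$ be the unit disc, $\mathbb T=\{e^{i\theta}\}$ its boundary, and $\beta=\alpha/2$. Let $T$ be harmonic conjugation on $\mathbb T$, normalized to vanish at $-1$. Consider parameters $t=(u,g,\varphi)$ in the following open subset of a Banach space:

* $u\in\mathbb R^m$ and $|u|<10$;
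* $g\in C^{1,\beta}(\overline\Delta,\mathbb C^p)$ is holomorphic, $g(-1)=0$ and $\|g\|<10$;
* $\varphi\in C^{1,\beta}(\mathbb T,\mathbb R^q)$ and $\|\varphi\|<\kappa$.

By contraction, Bishop's equation
$$U=u+\big(g,\,-T(h(U)+\varphi)\big)$$
has a unique solution $U_t=u+(g,0)+O(\kappa)$ in $C^{1,\beta}$. Since $\beta<\alpha$, composition with $h$ is a $C^1$ map on $C^{1,\beta}$. Hence $t\mapsto U_t$ is $C^1$, and
$$\partial_uU_t=\mathrm{Id}+O(\kappa).\tag{2}$$
The curve with $u$-component $U_t$ and $y=h(U_t)+\varphi$ bounds an analytic disc $A_t$.

Let $t_*$ be the parameter with $w=(1-\zeta,0,\dots,0)$, $\varphi=0$ and $A_{t_*}(1)=0$. By (1), the point $a=A_{t_*}(-1)$ is removable.

### A free arc

We may assume that $a\notin E$ and that all $f\in\mathcal F$ extend to a fixed full neighborhood of $a$.

To arrange this, take an extension wedge $W(V,\Gamma,\delta)$ at $a$, a vector $y_0\in\Gamma$, and a small bump $\chi\ge0$ supported in $V$ with $\chi(a)>0$. Replace $h$ by $h+\chi y_0$, replace $E$ by $E\cap\{\chi=0\}$, and restrict the extensions to the new manifold. Since $\Gamma+\mathbb R_+y_0\subset\Gamma$, all points over $V$ remain removable. Nothing changes outside $\operatorname{supp}\chi$, so $E_*$ is unchanged. For a small enough bump, the new point $A_{t_*}(-1)$ lies over $\{\chi>0\}$, as required.

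Fix an extension wedge $\Omega_0=W(V_0,\mathbb R^q,\delta_0)$ at $a$ with $\overline V_0\cap E=\emptyset$. Fix a closed arc $I$ about $-1$, with $1\notin I$, so short that $U_t(I)\subset V_0$ whenever $u$ is near $a$. Put $K=\overline{\mathbb T\setminus I}$, regarded as an interval of angles.

From now on $\varphi$ vanishes outside $I$. Let $\mathcal P$ be the open set of parameters for which $U_t$ is an embedding and $A_t(I)\subset\Omega_0$. A disc or its parameter is *clean* if $U(\mathbb T)\cap E=\emptyset$.

Let $\Omega$ be the union of all extension wedges over $D$. By boundary uniqueness, each $f\in\mathcal F$ has a single-valued extension to $\Omega$, still denoted $f$. Let $\Gamma_u$ be the union of the cones of the extension wedges at $u$. The set $\{(u,y):y\in\Gamma_u\}$ is open. By the edge of the wedge theorem, $\Gamma_u$ is convex for $u\notin E$.

## 3. Families of discs

**Lemma 1.** *For $\zeta_0\in\Delta$ and finitely many distinct $\theta_j\in K$, the map*
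$$t\mapsto\Big(A_t(\zeta_0),\ \big(U_t(\theta_j),\partial_\theta U_t(\theta_j)\big)_j\Big)$$
*is a submersion. Variations with $w$ fixed give arbitrary variations of its $z$- and $x$-components.*

*Proof.* The $w$-components can be prescribed by polynomial interpolation, so it suffices to prove the second assertion. The variations with $w$ fixed are the holomorphic $\dot z\in C^{1,\beta}$ satisfying $\operatorname{Im}\dot z=h_x(U_t)\operatorname{Re}\dot z$ on $K$.

The linear Bishop equation gives a holomorphic matrix $Q=\mathrm{Id}+O(\kappa)$ with $\operatorname{Im}Q=h_x(U_t)\operatorname{Re}Q$ on $\mathbb T$. Thus $\dot z=QG$ is a variation whenever $G$ is holomorphic, smooth up to $\mathbb T$, and real on $K$. It remains to prescribe $G(\zeta_0)$ and the real $1$-jets of $G$ at the $\theta_j$.

Use a half-plane coordinate in which these points are finite, say $\xi_0$ and $\xi_j$. Take
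$$G(\xi)=\int\frac{\psi(s)\,ds}{s-\xi},$$
with $\psi$ real, smooth and supported in a small interval inside $I$. The real kernels
$$\operatorname{Re}(s-\xi_0)^{-1},\quad \operatorname{Im}(s-\xi_0)^{-1},\quad (s-\xi_j)^{-1},\quad (s-\xi_j)^{-2}$$
are linearly independent on every interval. Hence the data can be prescribed arbitrarily. ∎

A *slice* is a convex, relatively open subset $\mathcal T\subset\mathcal P$ of a finite-dimensional affine space containing all $u$-directions, on which
$$t\mapsto(U_t(\theta),\partial_\theta U_t(\theta))\quad\text{and}\quad t\mapsto(U_t(\theta),U_t(\theta'))\tag{3}$$
are submersions for all $\theta\ne\theta'$ in $K$.

Every point of $\mathcal P$ has a neighborhood in which any two points lie in a common slice. Indeed, the pair
$$\Big(U_t(\theta),\ \frac{U_t(\theta')-U_t(\theta)}{\theta'-\theta}\Big)$$
and its $t$-derivative extend continuously to $K\times K$. By Lemma 1 and compactness, one finite-dimensional space of variations makes this derivative surjective for all nearby $t$. Add to it the $u$-directions and the difference of the two given points.

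**Lemma 2.** *Let $\mathcal Y\subset\mathcal P$ be a $C^1$ submanifold and $K'\subset K$ compact. Suppose that $t\mapsto U_t(\theta)$ is a submersion on $\mathcal Y$ for each $\theta\in K'$. Then the parameters with $U_t(K')\cap E=\emptyset$ are dense in $\mathcal Y$. If $\dim\mathcal Y<\infty$, they have full measure.*

*Proof.* By compactness of $K'$, we may pass locally to a submanifold of finite dimension $j$. The set $\{(t,\theta):\theta\in K',\ U_t(\theta)\in E\}$ then has $\sigma$-finite $\mathcal H^{j-1}$-measure. Its projection is therefore null. ∎

In particular, clean parameters are dense in $\mathcal P$.

Call an analytic disc $A$, continuous on $\overline\Delta$ with $A(\mathbb T)\subset\Omega$, *liftable* if $(\partial^jf)\circ A|_{\mathbb T}$ extends holomorphically to $\Delta$ for every $f\in\mathcal F$ and every multi-index $j$.

**Lemma 3 (continuity principle).** *Along a liftable disc, the boundary germs of each $f$ continue analytically over $\overline\Delta$. Among discs with boundary in $\Omega$, liftability is locally constant in the uniform topology.*

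*Proof.* Let $g_j$ be the extensions. Suppose that the polydiscs of radius $\delta$ centered on $A(\mathbb T)$ have relatively compact union in $\Omega$. Cauchy's estimates and the maximum principle give $|g_j|\le Cj!\,\delta^{-|j|}$. Hence
$$f_\zeta(Z)=\sum_j g_j(\zeta)(Z-A(\zeta))^j/j!$$
converges in the $\delta$-polydisc about $A(\zeta)$.

The identities $g_j'=\sum_lg_{j+e_l}A_l'$ hold near $\mathbb T$, hence on $\Delta$. They give $\partial_\zeta f_\zeta(Z)=0$, so the $f_\zeta$ form an analytic continuation.

If $\|\widetilde A-A\|_\infty<\delta$, the functions $(\partial^jf_\zeta)(\widetilde A(\zeta))$ show that $\widetilde A$ is liftable. Since $\delta$ can be chosen locally uniformly, the roles of two nearby discs can be exchanged. ∎

Let $\mathcal D$ be the class of continuous analytic discs with $A(K)\subset M$, $A(I)\subset\Omega_0$, and boundary $u$-component $U$ in $D$. A *push* of $A\in\mathcal D$ is a continuous analytic disc $Z=(0,X+iY)$ such that
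$$Y-h_x(U)X\in\Gamma_U\quad\text{on }\mathbb T.$$
On $K$ we have
$$\varrho(A+\delta Z)=\delta\,(Y-h_x(U)X)+O(\delta^2).\tag{4}$$
By compactness, $Z$ is also a push of all nearby $\widetilde A\in\mathcal D$, and $\widetilde A+\delta Z$ has boundary in $\Omega$ for $0<\delta\le\delta_1$, with $\delta_1$ uniform. By Lemma 3, these discs are all liftable or all nonliftable as $\widetilde A$ ranges over a connected family near $A$.

A clean disc with a push $Z$ is *good* if $A+\delta Z$ is liftable for small $\delta>0$, and *bad* otherwise. We call this its *status*. The pushes of a clean disc form a convex set, so the status does not depend on $Z$. It is constant along continuous paths of clean discs that have pushes.

**Lemma 4.** *Suppose that $U_t(\mathbb T)\cap E$ is empty or is a single removable point. Then $A_t$ has a push, and all clean parameters near $t$ have the same status.*

*Proof.* A partition of unity gives $\eta\in C_c^\infty(\mathbb R^m,\mathbb R^q)$ with $\eta(u)\in\Gamma_u$ on $U_t(\mathbb T)$. We take $\eta$ constant near the possible point of $E$ and use convexity elsewhere. Solve
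$$X=-TY,\qquad Y=h_x(U_t)X+\eta(U_t)\tag{5}$$
in $C^\beta$ by a Neumann series. This gives a push, and the same push serves all nearby parameters. ∎

## 4. Bubbles

Fix $t_0\in\mathcal P$ and a point $e=U_{t_0}(\theta_0)$. In Sections 4 and 5, rotate the disc variable so that $\theta_0=0$, and use the half-plane coordinate with boundary value $\xi=\tan(\theta/2)$. We shall add to $A_t$ a function of $\sigma=\xi/\varepsilon$.

Write $\langle\sigma\rangle=(1+\sigma^2)^{1/2}$. Give the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ the chordal metric
$$d(\sigma,\sigma')=\frac{|\sigma-\sigma'|}{\langle\sigma\rangle\langle\sigma'\rangle}.$$
For $0<s<1$, let $\Lambda^s$ be the space of $s$-Hölder functions vanishing at $\infty$, with norm the Hölder seminorm $\|\cdot\|_s$. Thus $|B(\sigma)|\le\|B\|_s\langle\sigma\rangle^{-s}$. Harmonic conjugation $T_\infty$, normalized at $\infty$, is bounded on $\Lambda^s$ and commutes with dilations.

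Write $T_e^cM=\{z=Lw\}$ with $L$ complex linear, and put $b^\sharp=(b,\operatorname{Re}Lb)\in\mathbb R^m$ for $b\in\mathbb C^p$. Set $\gamma=\alpha/4$ and
$$\Phi(\sigma)=\int_0^\sigma\min(|s|,|s|^{-1})^\gamma\,\frac{ds}{|s|}.$$
The function $\Phi$ is odd, increasing and bounded.

**Lemma 5.** *Let $b$ range over a bounded subset of $C^2(\widehat{\mathbb R},\mathbb C^p)$ consisting of holomorphic boundary values with $b(\infty)=0$. For small $r>0$, $t$ near $t_0$ and $0<\varepsilon\le1$, put $V(\sigma)=U_t(\varepsilon\sigma)$. There is a unique small $B=(rb,X)\in\Lambda^{1/2}$ satisfying*
$$X=-T_\infty\big(h(V+B)-h(V)\big).\tag{6}$$
*It satisfies $\|B\|_{1/2}\le Cr$. If $\widetilde B$ corresponds to $(\tilde t,\tilde\varepsilon,\tilde b)$ and the same $r$, then*
$$|B(\sigma)-\widetilde B(\tilde\sigma)|\le Cr\Big(\|t-\tilde t\|+\|b-\tilde b\|_{C^2}+|\varepsilon^{1/4}-\tilde\varepsilon^{1/4}|+|\Phi(\sigma)-\Phi(\tilde\sigma)|\Big).\tag{7}$$
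*Finally, uniformly in $b$,*
$$\sup|B-rb^\sharp|=o(r)\qquad\text{as }(r,\varepsilon,t)\to(0,0,t_0).\tag{8}$$

*Proof.* For a function $P$ on $\mathbb R$, put
$$[P]_s=\sup|P|+\sup\frac{|P(\sigma)-P(\sigma')|}{d_*(\sigma,\sigma')^s},\qquad d_*(\sigma,\sigma')=\frac{|\sigma-\sigma'|}{\min(\langle\sigma\rangle,\langle\sigma'\rangle)}.$$
For $|\sigma|\ge|\sigma'|$ we have $d_*=\langle\sigma\rangle d$. Splitting the difference of a product therefore gives
$$\|PB\|_s\le[P]_s\|B\|_s .$$
Also $d(\varepsilon\sigma,\varepsilon\sigma')\le d_*(\sigma,\sigma')$ for $\varepsilon\le1$. Hence $[P(\varepsilon\,\cdot)]_s\le\|P\|_{C^s(\widehat{\mathbb R})}$.

It follows that, for $\|B\|_{1/2}\le1$,
$$[dh(V+B)]_s\le C\kappa\quad(s=\gamma,\tfrac12),\qquad[d^2h(V+B)]_\gamma\le C\kappa .$$
Here $C$ depends only on $n$ and $\alpha$, and the same bounds hold for convex combinations of such $V$. By Taylor's formula, (6) is a contraction in $\Lambda^{1/2}$. This proves existence, uniqueness and the bound on $B$.

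Subtracting two equations, and absorbing the term in $B-\widetilde B$, gives
$$\|B-\widetilde B\|_\gamma\le Cr\|b-\tilde b\|_\gamma+C\|(V-\widetilde V)\otimes B\|_\gamma.\tag{9}$$
This proves the asserted dependence on $b$ and $t$.

Next, $\varepsilon\partial_\varepsilon V=P(\varepsilon\,\cdot)$, where $P=\xi\partial_\xi U_t=\sin\theta\,\partial_\theta U_t$. The function $P$ is bounded in $C^\beta$ and satisfies $|P(\xi)|\le C|\xi|^{1/2}$. Therefore
$$\|P(\varepsilon\,\cdot)\otimes B\|_\beta\le Cr,\qquad\sup|P(\varepsilon\,\cdot)\otimes B|\le Cr\varepsilon^{1/2}.$$
Since $\gamma=\beta/2$, interpolation bounds the $\Lambda^\gamma$-norm by $Cr\varepsilon^{1/4}$. Integrating against $d\varepsilon/\varepsilon$ in (9) proves the dependence on $\varepsilon$.

For $\frac12\le\lambda\le1$, the function $B(\lambda\,\cdot)$ solves (6) with data $(t,\lambda\varepsilon,b(\lambda\,\cdot))$. The preceding estimates give $\|B(\lambda\,\cdot)-B\|_\gamma\le Cr(1-\lambda)$. This difference vanishes at both $0$ and $\infty$, so
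$$|B(\lambda\sigma)-B(\sigma)|\le Cr(1-\lambda)\min(|\sigma|,|\sigma|^{-1})^\gamma .$$
Thus $B$ is locally Lipschitz off $0$, with $|\partial_\sigma B|\le Cr\Phi'$. This completes the proof of (7).

Finally, $B^0=rb^\sharp$ solves the linear equation $X^0=-T_\infty(dh(e)B^0)$, because $(b,Lb)$ is holomorphic and takes values in $T_eM$. As in (9),
$$\|B-B^0\|_\gamma\le C\|R\|_\gamma,\qquad R=h(V+B^0)-h(V)-dh(e)B^0.$$
We have $\|R\|_{1/2}\le Cr$ and $\sup|R|\le Cr(\|t-t_0\|+\varepsilon^{1/2}+r)$. Interpolation proves (8). ∎

With $Y=h(V+B)-h(V)$, define the analytic disc
$$\widehat A(\xi)=A_t(\xi)+(rb,X+iY)(\xi/\varepsilon).$$
Its boundary has $u$-component
$$\Theta(\xi)=U_t(\xi)+B(\xi/\varepsilon)$$
and $y$-component $h(\Theta)+\varphi$. Hence $\widehat A\in\mathcal D$ for small $r$ and $t$ near $t_0$.

## 5. Crossing a generic point

We write $t+u$ for translation of $t$ in the $u$-directions, and $\dot U(\tau)=\partial_tU_{t_0}(\theta_0)\tau$.

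**Lemma 6.** *Let $t_0$ belong to a slice $\mathcal T$. Suppose that $U_{t_0}(\mathbb T)$ meets $E$ only at $e=U_{t_0}(\theta_0)$. Let $N\ni e$ be a $C^1$ submanifold of codimension two, generic at $e$. Suppose that the velocity $v$ of $U_{t_0}$ at $e$ is not in $T_eN$, and that*
$$\mu\{e'\in E\setminus N:\operatorname{dist}(e',U_{t_0}(\mathbb T))\le r\}=o(r^{m-2}).\tag{10}$$
*Let $\tau_0,\tau_1$ be tangent to $\mathcal T$, with $\dot U(\tau_i)\notin T_eN+\mathbb Rv$. Then, for every sufficiently small $c>0$, the set*
$$\{u:\ |u|<cr,\ \ t_0+r\tau_0+u\text{ is good},\ \ t_0+r\tau_1+u\text{ is not good}\}$$
*has Lebesgue measure $o(r^m)$ as $r\to0$.*

*Proof.* Normalize $v=\partial_\xi U_{t_0}(0)$. Write $N=\{\rho=0\}$ near $e$, where $\rho$ is a $C^1$ submersion to $\mathbb R^2$, and put $P=d\rho(e)$.

**Step 1: a planar model.** There is a complex linear map $Q:\mathbb C^p\to\mathbb C^2$ with $Pb^\sharp=\operatorname{Im}Qb$. Its kernel corresponds to the largest complex subspace of $T_eN$. By genericity this has dimension $p-2$, so $Q$ is onto.

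Consequently every $\psi\in C_c^\infty(\mathbb R,\mathbb R^2)$ equals $Pb^\sharp$ for a smooth holomorphic $b$ vanishing at $\infty$: apply a fixed right inverse of $Q$ to $-T_\infty\psi+i\psi$. This is the only use of genericity.

Let $\ell_\tau(x)=P(vx+\dot U(\tau))$ for $x\in\mathbb R$. The lines $\ell_0=\ell_{\tau_0}$ and $\ell_1=\ell_{\tau_1}$ avoid the origin. Let $\chi$ be a cutoff equal to $1$ on a large interval, with $0\le\chi\le1$. The curves
$$\ell_\tau+\chi(\ell_0-\ell_\tau),\qquad\tau\in[\tau_0,\tau_1],$$
then avoid the origin. Call the last one $\tilde\ell$. Identify $\mathbb R^2$ with $\mathbb C$, and let $j$ be the winding number of $\tilde\ell/\ell_1$.

Choose $\psi\in C_c^\infty$ so that the loop $\ell_1(0)+\psi$ avoids the origin and has winding number $j$. For small $\lambda_0$ and all $0<\lambda\le\lambda_0$, the curves $\ell_1+\psi(\cdot/\lambda)$ stay uniformly away from the origin, and their quotients by $\ell_1$ have winding number $j$. By interpolating logarithms, we can deform $\tilde\ell$ to $\ell_1+\psi(\cdot/\lambda_0)$ without meeting the origin and without changing it outside a compact set.

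Concatenation gives a smooth path $(\tau_s,\psi_s)$, $0\le s\le1$, from $(\tau_0,0)$ to $(\tau_1,\psi)$. The $\psi_s$ have support in a common interval, and for some $c_0>0$,
$$|\ell_{\tau_s}(x)+\psi_s(x/\lambda)|\ge c_0(1+|x|)\tag{11}$$
throughout the following two stages:
$$\text{first stage: }0\le s\le1,\ \lambda=\lambda_0;\qquad\text{second stage: }s=1,\ 0<\lambda\le\lambda_0.$$

Choose $b_s$ with $Pb_s^\sharp=\psi_s$ as above. Apply Lemma 5 with
$$t=t_0+r\tau_s+u,\qquad\varepsilon=r\lambda,\qquad b=b_s.$$
For each $|u|<cr$ we obtain a continuous path of discs $\widehat A$ starting at $A_{t_0+r\tau_0+u}$. Let $\Sigma_u\subset D$ be the closure of the union of their boundary curves $\Theta$. Throughout the path, $\Theta=U_{t_0}+O(r)$.

**Step 2: $\Sigma_u$ avoids $E\cap N$.** By (8), uniformly as $r$ and $\xi$ tend to zero,
$$\rho(\Theta(\xi))=r\big(\ell_{\tau_s}(\xi/r)+\psi_s(\xi/\varepsilon)\big)+O(cr)+o(r+|\xi|).$$
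By (11), if $c$ and $r$ are small, then $|\rho(\Theta)|\ge c_0r/2$ on a fixed arc about $\xi=0$. Outside this arc, $U_{t_0}$ has positive distance from $E$. This proves the claim.

**Step 3: $\Sigma_u$ avoids $E\setminus N$ for most $u$.** By (2) and (7), with the other variables fixed,
$$|\Theta_u-\Theta_{\tilde u}|\ge\tfrac12|u-\tilde u|.\tag{12}$$
For fixed $u$, estimate (7) shows that $\Theta$ is uniformly Lipschitz in the variables
$$\big(\theta,\ rs,\ r\lambda^{1/4},\ r\Phi(\sigma)\big),\qquad\text{where }\tan(\theta/2)=r\lambda\sigma.\tag{13}$$
We may omit $\xi=0,\infty$, since we take closures.

Restrict $\theta$ to an arc of length $Cr$. We claim that, for $\delta\le r$, the corresponding points (13) can be covered by $C(r/\delta)^2$ sets of diameter $C\delta$.

In the first stage, $(\theta,r\Phi(\sigma))$ traces a monotone curve of length $O(r)$, and $rs$ ranges over an interval of length $r$. So the claim holds there.

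In the second stage, treat the two signs of $\theta$ separately. The three quantities
$$|\theta|,\qquad-r\lambda^{1/4},\qquad-r\Phi(|\sigma|)$$
cannot all increase strictly between two parameter values, by the relation in (13). In a grid of half-open $\delta$-cubes, their range therefore meets at most one cube in each chain parallel to $(1,1,1)$. The range has diameter $O(r)$, so only $C(r/\delta)^2$ chains occur. This proves the claim.

Now fix an open ball of diameter $\delta\le r$. Since $U_{t_0}$ is an embedding, $\Theta$ can enter this ball only for $\theta$ in an arc of length $Cr$. On each of the covering sets above, (12) confines the relevant $u$ to a set of diameter $C\delta$. Hence the set of $u$ for which $\Sigma_u$ meets the ball has measure at most $Cr^2\delta^{m-2}$.

Cover the part of $E\setminus N$ within distance $Cr$ of $U_{t_0}(\mathbb T)$ by such balls and sum. By (10), $\Sigma_u$ meets $E\setminus N$ only for a set of $u$ of measure $o(r^m)$.

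**Step 4: pinching off the bubble.** Fix $r$ and $u$ with $\Sigma_u\cap E=\emptyset$, and suppose that the initial disc is good. Choose $\eta\in C_c^\infty$ with $\eta(u')\in\Gamma_{u'}$ for all $u'\in\Sigma_u$. Let $Z=(0,X_0+iY_0)$ be the solution of (5) for $U_t$. Solve
$$X_1=-T_\infty Y_1,$$
$$Y_1=h_x(V+B)X_1+\big(h_x(V+B)-h_x(V)\big)X_0(\varepsilon\,\cdot)+\eta(V+B)-\eta(V).$$
The multiplier estimates in Lemma 5 give a solution bounded in $\Lambda^\gamma$, independently of $\varepsilon$.

The disc $\widehat Z=Z+(0,X_1+iY_1)(\cdot/\varepsilon)$ satisfies $\widehat Y-h_x(\Theta)\widehat X=\eta(\Theta)$. It is therefore a push of $\widehat A$, and it is uniformly bounded. In particular, all discs of the path are good.

By (4), for each sufficiently small fixed $\delta>0$, the discs $\widehat A+\delta\widehat Z$ of the second stage are liftable, and their boundaries lie in one compact subset of $\Omega$. As $\varepsilon\to0$, they converge to $A_t+\delta Z$ at every boundary point except $\xi=0$. Here $t=t_0+r\tau_1+u$.

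By dominated convergence, the negative Fourier coefficients of every $(\partial^jf)\circ(A_t+\delta Z)$ vanish. Since $U_t(\mathbb T)\subset\Sigma_u$, the disc $A_t$ is clean and $Z$ is a push of it. Thus $t$ is good. ∎

## 6. The status is locally constant

Let $\mathcal P_0=\{t\in\mathcal P:U_t(\mathbb T)\cap E_*=\emptyset\}$.

**Proposition 7.** *The status of clean parameters extends to a locally constant function on $\mathcal P_0$. Under either hypothesis of Theorem A, it extends to a locally constant function on $\mathcal P$.*

*Proof.* Clean parameters are dense, and nearby points lie in a common slice. So it suffices to show that the status is constant on the clean parameters of a slice $\mathcal T$. For the first assertion we take $\mathcal T\subset\mathcal P_0$.

Let $k=\dim\mathcal T$. Suppose that the open sets $G$ and $G'$ of good and bad parameters in $\mathcal T$ are both nonempty.

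Write $t=(u,\lambda)$ and $\omega=(\lambda,\theta)$. By (2), the pair $(e,\omega)$ with $e=U_t(\theta)$ is a $C^1$ coordinate system on $\mathcal T\times\operatorname{int}K$. In these coordinates,
$$\mathcal Z=\{(t,\theta):U_t(\theta)\in E\}$$
is an open subset of $E\times\mathbb R^{k+1-m}$. Give it the product measure $\nu=\mu\times\text{Lebesgue}$.

Covering products by cubes shows that, locally, $\mathcal H^{k-1}\le C\nu$ on $\mathcal Z$. Hence $\nu$-null sets project to $\mathcal H^{k-1}$-null subsets of $\mathcal T$. The projection of $\mathcal Z$ is the set of parameters that are not clean.

**Step 1: a rectifiable part of the wall.** The set $S_0=\mathcal T\cap\overline G\cap\overline{G'}$ contains no clean parameter, so it has $\sigma$-finite $\mathcal H^{k-1}$-measure. Every segment from $G$ to $G'$ meets $S_0$. Thus its projections along an open set of directions have interior points.

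The Besicovitch–Federer theorem [Ma, Theorem 18.1] says that a purely $(k-1)$-unrectifiable Borel set of $\sigma$-finite $\mathcal H^{k-1}$-measure has null projection along almost every direction. Therefore $S_0$ contains a Borel set $S$ with $\mathcal H^{k-1}(S)>0$ that lies in a $C^1$ hypersurface $\{\psi=0\}$, where $d\psi\ne0$.

If $E$ has locally finite measure, we choose $S$ more carefully. In that case $\mathcal T\cap\partial G$ has locally finite $\mathcal H^{k-1}$-measure, so $G$ has locally finite perimeter. This perimeter is nonzero because $\mathcal T$ is connected. By De Giorgi's theorem [AFP, Theorem 3.59], the reduced boundary is rectifiable and has positive $\mathcal H^{k-1}$-measure, and at each of its points the blow-ups of $G$ converge in $L^1_{\rm loc}$ to a half-space. We take $S$ inside the reduced boundary.

**Step 2: general position.** Put $v(e,\omega)=\partial_\theta U_t(\theta)$, with the derivative taken at fixed $t$. The submersions (3), Lemma 2 and Fubini's theorem give the following for each fixed $e$.

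(i) For almost every $\omega$, the curve $U_t$ meets $E$ at no other point.

(ii) For each proper linear subspace of $\mathbb R^m$, the vector $v(e,\omega)$ lies outside it for almost every $\omega$.

By (i), after discarding a null subset of $S$, each $t\in S$ has exactly one contact point $e(t)\in E$. By Lemma 4, $e(t)\in E_*$. This is already a contradiction if $\mathcal T\subset\mathcal P_0$, so the first assertion is proved.

**Step 3: contact points lie in the rectifiable part.** Decompose $E_*$ into a purely unrectifiable Borel set $E_u$ and subsets of countably many $C^1$ submanifolds $N_j$ of codimension two. We claim that
$$\mathcal Z_0=\{(t,\theta)\in\mathcal Z:\ t\in S,\ e\in E_u\}$$
is $\nu$-null. Suppose that it is not.

Express $\psi(t)$ in the coordinates $(e,\omega)$. At almost every point of $\mathcal Z_0$, the point $\omega$ is a density point of the section over $e$, and so $\partial_\omega\psi=0$. Discard the other points.

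At the remaining points, $\mathbf n(e,\omega)=\partial_e\psi$ is nonzero. Moreover
$$\mathbf n(e,\omega)\cdot v(e,\omega)=0,$$
because $\psi$ is independent of $\theta$ in the original coordinates.

The triples $(e,\omega,\omega')$ with both $(e,\omega)$ and $(e,\omega')$ in $\mathcal Z_0$ have positive measure. By (ii), almost all of them satisfy $\mathbf n(e,\omega)\cdot v(e,\omega')\ne0$. For these triples, $\mathbf n(e,\omega)$ and $\mathbf n(e,\omega')$ are linearly independent.

By Fubini's theorem, we can fix $\omega,\omega'$ so that this happens for a set of $e\in E_u$ of positive $\mu$-measure. This set lies in the regular part of
$$\{e:\psi(e,\omega)=\psi(e,\omega')=0\},$$
which is a $C^1$ submanifold of codimension two. That contradicts the choice of $E_u$ and proves the claim.

Thus $e(t)\notin E_u$ for almost every $t\in S$. In case (a) we can take $E_u=E_*$, and the proof is finished.

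**Step 4: case (b).** Use the absence of nongeneric pieces, together with (ii). After shrinking $S$ while keeping its measure positive, all contact points lie on one $N=N_j$, the planes $T_eN$ are generic, and $v\notin T_eN$.

Let $\nu'$ be the image in $\mathcal T$ of the restriction of $\nu$ to $\{e\notin N\}$. This is a Radon measure. Since each $t\in S$ has only one contact point, $\nu'(S)=0$. The density theorem [AFP, Theorem 2.56] gives
$$\nu'(\operatorname{Ball}(t_0,r))=o(r^{k-1})$$
for $\mathcal H^{k-1}$-almost every $t_0\in S$. Fix such a point $t_0=(u_0,\lambda_0)$.

Suppose that $e'\in E\setminus N$ is within distance $r$ of $U_{t_0}(\theta')$. For small $r$, every $\omega$ within distance $r$ of $(\lambda_0,\theta')$ gives a point $(e',\omega)\in\mathcal Z$ whose parameter is within $Cr$ of $t_0$. Therefore the left side of (10), multiplied by $r^{k+1-m}$, is at most $C\nu'(\operatorname{Ball}(t_0,Cr))$. This proves (10), so Lemma 6 applies at $t_0$.

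Choose $r_j\to0$ so that the indicator functions of $(G-t_0)/r_j$ converge almost everywhere to that of an open half-space $H$. By Fubini's theorem, we can choose $\tau_0\in H$ and $\tau_1\notin\overline H$ such that convergence holds at $\tau_i+u$ for almost every $u\in\mathbb R^m$. We can also require $\dot U(\tau_i)\notin T_eN+\mathbb Rv$, since this excludes only a hyperplane.

For small $c$, the exceptional set in Lemma 6 then fills a proportion of $\{|u|<cr_j\}$ that tends to $1$. This contradicts Lemma 6. ∎

## 7. From good discs to a wedge

**Proposition 8.** *Let $t_1$ be close to $t_*$, with $A_{t_1}(1)=0$. If all clean parameters in a neighborhood of $t_1$ are good, then $0$ is removable.*

*Proof.* We work in that neighborhood, shrunk so that $A_t'\ne0$ on $\overline\Delta$. Fix $f\in\mathcal F$.

**Step 1: continuation along every disc.** We claim that, for every $t$, clean or not, the germ of $f$ at $A_t(-1)$ continues along $A_t|_{[-1,1)}$.

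Let $x(t)\in(-1,1]$ be the supremum of the points to which continuation is possible. This function is lower semicontinuous, and the continued germ depends continuously on $(t,x)$ for $x<x(t)$. Suppose that $x(t_2)<1$.

By Lemma 1, there is a $(2n-1)$-dimensional affine family through $t_2$ on which $\Psi(t,x)=A_t(x)$ is a $C^1$ diffeomorphism near $(t_2,x(t_2))$. Minimize $x(t)+C|t-t_2|^2$ on a small closed Euclidean ball in this family. For large $C$, a minimum point $t_3$ is close to $t_2$, and $x_3=x(t_3)<1$ is close to $x(t_2)$.

Near $Z_3=A_{t_3}(x_3)$, continuation defines a holomorphic function $f_1$ on the image under $\Psi$ of
$$\{x<x_3+C|t_3-t_2|^2-C|t-t_2|^2\}.$$
This image contains a truncated open convex cone $\mathcal C$ with vertex $Z_3$ about the direction $-A_{t_3}'(x_3)$.

By Lemmas 1 and 2, there are clean parameters $t$ arbitrarily close to $t_3$ with $A_t(x_3)=Z_3$. They are good. Add a small multiple of a push, and then adjust $t$ slightly, using Lemma 1, to restore the value at $x_3$. This gives liftable discs $A$ arbitrarily close to $A_{t_3}$ with $A(x_3)=Z_3$.

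Fix a small $\delta>0$. If $A$ is close enough to $A_{t_3}$, then $A([x_3-\delta,x_3))\subset\mathcal C$, and continuation along $A$ up to $x_3-\delta$ gives the germ of $f_1$. By Lemma 3, this continuation reaches $x_3$. Since $\mathcal C$ is convex, $f_1|_{\mathcal C}$ extends holomorphically to a ball about $Z_3$. Continuation along $A_{t_3}$ therefore passes $x_3$, a contradiction.

**Step 2: single-valuedness.** For small $s>0$, define
$$\Pi(t,s)=\big(u(A_t(1-s)),\ s^{-1}\varrho(A_t(1-s))\big).$$
Since $\varrho(A_t(1))=0$, the second component is the mean of $-d\varrho(A_t)A_t'$ over $[1-s,1]$. Thus $\Pi$ and $\partial_t\Pi$ extend continuously to $s=0$.

At $s=0$, the second component is $d\varrho(i\partial_\theta A_t(1))$. By genericity of $M$, this is a surjective linear function of the boundary velocity. Lemma 1 shows that $\Pi(\cdot,0)$ is a submersion. After perturbing $t_1$, we may assume that $\Pi(t_1,0)=(0,y_1)$ with $y_1\ne0$.

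The implicit function theorem, with $s$ as a parameter, gives local coordinates
$$t=t(u,y,\omega;s),\qquad\Pi(t,s)=(u,y),$$
depending continuously on $0\le s<s_0$. Here $u$ ranges over a ball $V$ about $0$, $y$ over a small ball $Y$ about $y_1$, and $\omega$ over a ball in a Banach space.

For $s>0$, Step 1 supplies a continuously varying germ at the point with coordinates $(u,\varrho=sy)$. The set of $(y,\omega,s)$ giving a fixed point is connected, because $Y$ is convex. Hence the germ depends only on the point. We obtain a holomorphic function $\hat f$ on
$$\{u\in V,\ \varrho\in sY\text{ for some }0<s<s_0\}.$$
Replacing $Y$ by a ball $Y'\Subset Y$ and shrinking gives a wedge $W$ at $0$. It is independent of $f$.

**Step 3: boundary values.** If $t$ is clean, then $\hat f(A_t(1-s))$ is the Poisson integral of $f\circ A_t|_{\mathbb T}$ at $1-s$. Indeed, the corresponding statement holds for the liftable discs $A_t+\delta Z$. Both their boundary values and their continued germs converge as $\delta\to0$.

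Let points $(u_j,\varrho=s_jy_j)$ of $W$ tend to $u\in V\setminus E$. Then $s_j\to0$, and after passing to a subsequence, $y_j\to y\in Y$.

Choose $\omega$ so that $t(u,y,\omega;0)$ is clean. To do this, perturb any disc in this fiber while keeping its $1$-jet at $\zeta=1$ fixed. Its boundary avoids $E$ near $\zeta=1$, and Lemmas 1 and 2 handle the rest of $K$.

The discs with parameters $t(u_j,y_j,\omega;s_j)$ converge to this clean disc, so the boundary values of $f$ on them converge uniformly. The Poisson formula shows that the values of $\hat f$ tend to $f(u)$. Thus $W$ is an extension wedge. ∎

## 8. Proofs of the theorems

### Shrinking a disc

Let $t_1=(u,g,\varphi)$ be close to $t_*$, with $A_{t_1}(1)=0$ and $w_1=\lambda(1-\zeta)$, where $\lambda>0$ is close to $1$. The parameters
$$t^c=(u,cg,c\varphi),\qquad0<c\le1,\tag{14}$$
belong to $\mathcal P$. For small $c$, the whole disc lies in $\Omega_0$, so it is good. On $\mathbb T$ we have
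$$\operatorname{Re}w_1=\lambda\big(2(1-c)+\tfrac c2|1-\zeta|^2\big),\qquad|U_{t^c}|\le C\big((1-c)+|1-\zeta|\big).$$
By (1), $t^c\in\mathcal P_0$ for $c<1$, and the boundary of $A_{t_1}$ meets $E_*$ only at $\zeta=1$.

### Proof of Theorem A

Suppose that $E_*\ne\emptyset$. By (W) and (O), it contains no CR orbit. By Bony's theorem, it has a noncharacteristic exterior normal at some point. Normalize this point to be $0$, as in Section 2.

By Proposition 7, the status is locally constant on $\mathcal P$. The path (14), with $t_1=t_*$, shows that all clean parameters near $t_*$ are good. By Proposition 8, the point $0\in E_*$ is removable. This is a contradiction. ∎

### Proof of Theorem B

We first find a suitable touching point.

**Lemma 9.** *Let $F\subset N$ be closed in $M$, and let $F'$ be its boundary relative to the $C^1$ submanifold $N$. If every exterior normal to $F$ at a point of $F'$ is characteristic, then $F'$ is a union of CR orbits.*

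*Proof.* Locally write $N$ as a $C^1$ graph over $\mathbb R^{m-2}$, using linear coordinates in $\mathbb R^m$. Then $F$ is the graph over a closed set $F_1$, and $F'$ is the graph over $\partial F_1$. An exterior normal $\mathbf n$ to $F_1$ gives an exterior normal $(\mathbf n,0)$ to $F$, which is characteristic by assumption.

We claim that $T^cM\subset TN$ along $F'$. Points with an exterior normal are dense in $\partial F_1$. So if the claim fails, it fails at a point $e\in F'$ with an exterior normal $(\mathbf n,0)$. Add to this normal a noncharacteristic conormal of $N$. The sum $\mathbf m$ annihilates neither $T^c_eM$ nor $T_eN$, and
$$\mathbf m\cdot(u-e)\le o(|u-e|)\quad\text{on }F.$$

Let $e_\delta$ be a point of $F$ nearest to $e+\delta\mathbf m$. The inequality $|e_\delta-e|^2\le2\delta\,\mathbf m\cdot(e_\delta-e)$ gives $e_\delta-e=o(\delta)$. Hence $F$ has exterior normals at $e_\delta$ that tend to $\mathbf m$. For small $\delta$ they do not annihilate $TN$, so $e_\delta\in F'$. They are also noncharacteristic, which is a contradiction. The claim follows.

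Now take a $C^1$ section of $T^cM$, restrict it to $N$, and project it to $\mathbb R^{m-2}$. By Bony's theorem, the flow of the resulting $C^1$ field preserves $F_1$, and hence $\partial F_1$. By the claim, its integral curves in $\partial F_1$ lift to integral curves of the original section. Thus $F'$ is invariant under all these flows. ∎

Suppose first that $\emptyset\ne E_*\ne N$. Since $N$ is connected, the relative boundary of $E_*$ is nonempty. By Lemma 9 and (O), $E_*$ has a noncharacteristic exterior normal at a point of this relative boundary. Normalize that point to be $0$.

Consider parameters near $t_*$ with $A_t(1)=0$ and $w_1=\lambda(1-\zeta)$, $\lambda>0$. By Lemma 1, their boundary velocities at $\zeta=1$ fill an open subset of the hyperplane $\{\operatorname{Re}w_1=0\}$. This hyperplane has dimension $m-1$, so we can choose such a parameter $t_1$ with velocity $v\notin T_0N$.

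Choose a $C^1$ hypersurface $H\subset M$ that contains $N$ near $0$ and is transverse to $v$. For $t$ near $t_1$, the boundary curve meets $H$ exactly once near $\zeta=1$, at a point $e(t)$. The map $t\mapsto e(t)\in H$ is a submersion by (2). Moreover, $t\in\mathcal P_0$ if and only if $e(t)\notin E_*$.

Now $N$ is a hypersurface of $H$, and $N\setminus E_*$ accumulates at $0$. Thus $E_*$ does not disconnect small coordinate boxes about $0$ in $H$. It follows that $t_1$ has a neighborhood whose intersection with $\mathcal P_0$ is connected.

The path (14) enters this intersection as $c\to1$. By the first assertion of Proposition 7, all clean parameters in this neighborhood are good. Proposition 8 then contradicts $0\in E_*$.

Hence $E_*=\emptyset$ or $E_*=E=N$. In the second case, suppose that $N$ is generic at some point. Restrict $M$ and $\mathcal F$ to a neighborhood in which $N$ is everywhere generic. There $T^cM\not\subset TN$, so (O) still holds. Also $N$ has no nongeneric piece there, because two $C^1$ submanifolds of the same dimension have equal tangent planes almost everywhere on their intersection. Theorem A(b) gives a contradiction. ∎
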